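\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title[Random Anosov systems without a mixing assumption]{Exponential decay of random correlations for random Anosov systems without a mixing assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that an externally driven Anosov system on a surface is always topologically mixing on fibers, and that its quenched correlations decay exponentially, uniformly in the forcing. The same is true in every dimension for systems of codimension one and for systems on infranilmanifolds. We allow $C^{1+\alpha}$ maps, all H\"older observables, and Gibbs measures of all H\"older potentials. On an arbitrary manifold we give a necessary and sufficient condition for exponential loss of memory, and we prove that mixing on fibers is automatic exactly when the Anosov diffeomorphisms of that manifold are transitive.
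\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we ask which hypotheses are needed for the quenched correlations of a driven Anosov system to decay exponentially. Let $M$ be a connected closed Riemannian manifold with normalized volume $m$, and let $\theta$ be a homeomorphism of a compact metric space $\Omega$. We consider skew products $\phi(x,\omega)=(f_\omega x,\theta\omega)$ that are uniformly hyperbolic along $M$. Such systems are called Anosov on fibers.

X.~Liu \cite{Liu} proved that $\mu_\omega=\lim_n(f^n_{\theta^{-n}\omega})_*m$ exists for every $\omega$, and that its past and future correlations decay exponentially with constants independent of $\omega$. That theorem assumes that $M$ is a surface, that the maps are $C^2$, and that $\phi$ is topologically mixing on fibers. It is stated for observables whose H\"older exponents have a small sum.

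We prove that the mixing hypothesis in Liu's theorem is always satisfied. More generally, it is satisfied on every manifold whose Anosov diffeomorphisms are transitive. We also extend the decay estimate to all dimensions, to $C^{1+\alpha}$ maps, to all H\"older exponents and to Gibbs measures.

One would like the conclusion of \cite{Liu} with no hypothesis on $M$ at all. We do not prove this. We show that it is equivalent to the assertion that every Anosov diffeomorphism has only one attractor. This is a weak form of Smale's transitivity problem \cite{Smale}, and to our knowledge it is open. With no hypothesis on $M$, we prove that on almost every fiber the volume is attracted to the convex hull of finitely many exponentially mixing measures.

Mixing on fibers was introduced by Huang, Lian and Lu \cite{HLL}. They verified it for transitive skew products over minimal rotations, and for maps with a common invariant measure of full support. It has remained a standing assumption, for instance in the recent large deviation results of \cite{LZZ}. Theorem \ref{T1} removes it from these works on all the manifolds it covers. Random SRB and equilibrium measures were constructed by Gundlach and Kifer under transitivity or specification \cite{GK1,GK2}. For stationary SRB measures of maps with common cones, see \cite{BS}.

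Exponential decay of quenched correlations is known for toral automorphisms with common cones \cite{AS} and for small random perturbations of one hyperbolic map \cite{DFGV,ABR}. Stenlund \cite{St} proved exponential loss of memory for sequences on surfaces that spend long stretches near fixed Anosov maps. We also recall a preprint \cite{ACSV} that treats H\"older potentials by projective cones. It assumes a one-dimensional stable bundle and a fiberwise mixing condition whose mixing time may depend on $\omega$.

Our proof has two independent parts. In the first, we follow the set of points of a finite net that pseudo-orbits can reach. This set must repeat at two times at which the base points are close. The composition of the maps between these times is a single Anosov diffeomorphism, and the repeated set gives a trapping region for it. This is in the spirit of Wolfowitz's theorem on products of stochastic matrices \cite{Wo}. The second part is a coupling argument, a method due in this context to Young \cite{Yo} and Bressaud--Liverani \cite{BL}, and used in \cite{St}. We couple densities that are positive on entire unstable leaves, so that leaves never have to be cut and the dimension plays no role. The reference measures on the leaves come from a version of Margulis' construction \cite{Mar}.

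Section \ref{S2} contains the definitions and the statements. Section \ref{S3} collects the geometric tools and constructs the reference measures. The theorems are proved in Section \ref{S4}. The Appendix treats measurable forcing and the sharpness of the rate.

\section{Setting and Main Results}\label{S2}

\subsection{Anosov on fibers systems}
Let $M,\Omega,\theta$ be as above, and fix $\alpha\in(0,1]$. We assume that $\omega\mapsto f_\omega\in\mathrm{Diff}^1(M)$ is continuous and that the derivatives $Df_\omega$ are $\alpha$-H\"older uniformly in $\omega$. Write $\phi^n(x,\omega)=(f^n_\omega x,\theta^n\omega)$ for $n\in\mathbb Z$.

The system $\phi$ is \emph{Anosov on fibers of index $k$}, where $0<k<\dim M$, if there are $\lambda\in(0,1)$ and an invariant splitting $T_xM=E^s(x,\omega)\oplus E^u(x,\omega)$, continuous in $(x,\omega)$, with $\dim E^s=k$ and
\[
|Df_\omega v|\le\lambda|v|\quad(v\in E^s),\qquad |Df_\omega v|\ge\lambda^{-1}|v|\quad(v\in E^u).
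\]
It is \emph{topologically mixing on fibers} if for all nonempty open $U,V\subset M$ there is $N$ such that $f^n_\omega U\cap V\ne\emptyset$ for all $n\ge N$ and all $\omega$.

We also need a weaker notion. Two open sets are \emph{linked at $\omega$} if some stable leaf of the fiber over $\omega$ meets both. An open set is \emph{$s$-transitive at $\omega$} if any two of its nonempty open subsets are linked at $\omega$. The system is \emph{$s$-transitive on fibers} if $M$ is $s$-transitive at every $\omega$. No uniformity in $\omega$ is required here.

\subsection{Random probability measures}
An \emph{invariant random probability measure} is a Borel family $(\mu_\omega)$ of probability measures on $M$ with $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$ for every $\omega$. For $\kappa\in(0,1]$ let $\|\psi\|_\kappa=\sup|\psi|+|\psi|_\kappa$, where $|\psi|_\kappa$ is the H\"older seminorm. For a signed measure $\xi$ let $\|\xi\|_*=\sup\{|\int\psi\,d\xi|:\|\psi\|_1\le1\}$. Put
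\[
\Cor_{\omega,n}(\mu;\psi,\varphi)=\int(\psi\circ f^n_\omega)\,\varphi\,d\mu-\int\psi\circ f^n_\omega\,d\mu\int\varphi\,d\mu .
\]
We study the estimates
\begin{align}
|\Cor_{\omega,n}(\mu_\omega;\psi,\varphi)|&\le K\|\psi\|_\kappa\|\varphi\|_\nu\,e^{-c\min(\kappa,\nu)n},\label{decay}\\
\Big|\int(\psi\circ f^n_\omega)\,\varphi\,dm-\int\psi\,d\mu_{\theta^n\omega}\int\varphi\,dm\Big|&\le K\|\psi\|_\kappa\|\varphi\|_\nu\,e^{-c\min(\kappa,\nu)n}.\label{memory}
\end{align}
Each is required to hold, with fixed $K,c>0$, for all $\omega\in\Omega$, $n\ge0$, $\kappa,\nu\in(0,1]$ and all $\psi,\varphi$. Estimate \eqref{decay} concerns future correlations; replacing $\omega$ by $\theta^{-n}\omega$ gives the past correlations. Estimate \eqref{memory} is exponential loss of memory.

A \emph{H\"older potential} is a Borel function $g(x,\omega)=g_\omega(x)$ with $\sup_\omega\|g_\omega\|_\gamma<\infty$ for some $\gamma\in(0,1]$. Let $S_ng=\sum_{j<n}g\circ\phi^j$ and
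\[
B_n(x,\omega,\epsilon)=\{y:d(f^j_\omega x,f^j_\omega y)<\epsilon\text{ for }0\le j\le n\}.
\]
An invariant random probability measure is a \emph{Gibbs measure for $g$} if there are numbers $Z_n(\omega)>0$ such that, for each small $\epsilon>0$ and some $C_\epsilon$,
\begin{equation}\label{gibbs}
C_\epsilon^{-1}\le\frac{\mu_\omega(B_n(x,\omega,\epsilon))}{e^{S_ng(x,\omega)}/Z_n(\omega)}\le C_\epsilon\qquad\text{for all }x,\omega,n.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{T1}
Let $\phi$ be Anosov on fibers of index $k$. Assume that $k\in\{1,\dim M-1\}$, which is automatic if $\dim M\le3$, or that $M$ is an infranilmanifold. Then
\begin{enumerate}
\item $\phi$ is topologically mixing on fibers;
\item the weak$^*$ limit $\mu_\omega=\lim_n(f^n_{\theta^{-n}\omega})_*m$ exists for every $\omega$, is continuous in $\omega$ and invariant, and satisfies \eqref{decay} and \eqref{memory};
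\item every H\"older potential has a Gibbs measure satisfying \eqref{decay}.
\end{enumerate}
\end{theorem}

By \cite[Theorem 4.3]{GK1}, as in \cite{Liu}, the measure in (2) is the unique random SRB measure over any ergodic measure on $\Omega$. Theorem \ref{T1} follows from the next two theorems, in which $M$ and $k$ are arbitrary.

\begin{theorem}\label{T2}
Let $\phi$ be Anosov on fibers. Conclusion (2) of Theorem \ref{T1} holds if and only if $\phi$ is $s$-transitive on fibers. If $\phi$ is topologically mixing on fibers, then conclusions (2) and (3) both hold.
\end{theorem}

Below, Anosov diffeomorphisms are $C^{1+\alpha}$, and an attractor is an attracting basic set.

\begin{theorem}\label{T3}
Fix $M$ and $k$, and consider systems and diffeomorphisms on $M$ of index $k$.
\begin{enumerate}
\item Every Anosov on fibers system is topologically mixing on fibers if and only if every Anosov diffeomorphism is transitive.
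\item The following are equivalent:
\begin{enumerate}
\item every Anosov diffeomorphism has exactly one attractor;
\item every Anosov on fibers system is $s$-transitive on fibers;
\item for every Anosov on fibers system, $\lim_n(f^n_{\theta^{-n}\omega})_*m$ exists for all $\omega$ and satisfies \eqref{decay}.
\end{enumerate}
\end{enumerate}
\end{theorem}

The last theorem has no hypothesis besides hyperbolicity.

\begin{theorem}\label{T4}
Let $\phi$ be Anosov on fibers and let $\P$ be an ergodic $\theta$-invariant probability measure. There are $\ell\ge1$, $c>0$ and an invariant set $\Omega'$ of full measure with the following property. For each $\omega\in\Omega'$ there are $K(\omega)<\infty$ and a set $\mathcal M_\omega$ of $\ell$ probability measures with disjoint supports such that
\begin{enumerate}
\item $(f_\omega)_*\mathcal M_\omega=\mathcal M_{\theta\omega}$;
\item for $n\ge0$, $\omega'\in\{\omega,\theta^{-n}\omega\}$ and $\mu\in\mathcal M_{\omega'}$,
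\[
|\Cor_{\omega',n}(\mu;\psi,\varphi)|\le K(\omega)\|\psi\|_\kappa\|\varphi\|_\nu\,e^{-c\min(\kappa,\nu)n};
\]
\item for the same $n,\omega'$, the $\|\cdot\|_*$-distance from $(f^n_{\omega'})_*m$ to the convex hull of $\mathcal M_{\theta^n\omega'}$ is at most $K(\omega)e^{-cn}$.
\end{enumerate}
If $\theta$ is minimal, one may take $\Omega'=\Omega$ and $K$ constant.
\end{theorem}

\section{Preliminary Lemmas and Propositions}\label{S3}

From now on $\phi$ is Anosov on fibers. We omit the fiber from the notation when it is clear. A constant is \emph{uniform} if it does not depend on $\omega$, on the time or on the points involved. The letter $C$ denotes uniform constants, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. Let $L\ge2$ be a Lipschitz constant for all $f_\omega^{\pm1}$.

\subsection{Stable and unstable manifolds}
We use three standard facts about uniformly hyperbolic sequences of maps. They are the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH}, the local product structure that follows from it by uniform transversality, and the shadowing lemma \cite[Section 1.3]{Pi}; see also \cite{HLL}. There are uniform constants $\epsilon_0\ge\delta_0>0$ and $C_0\ge1$ for which the following hold.
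\begin{enumerate}
\item[(H1)] The sets $W^s(x,\omega)$ and $W^u(x,\omega)$ of points forward, respectively backward, asymptotic to $x$ are connected complete injectively immersed $C^1$ manifolds tangent to $E^s$ and $E^u$. For $\iota=s,u$, let $d^\iota$ be the intrinsic distance and $W^\iota_t(x,\omega)$ the open intrinsic ball. Then $W^\iota_{2\epsilon_0}(x,\omega)$ lies in an embedded disc of the leaf, which is $C^1$-continuous in $(x,\omega)$ and on which $d^\iota\le2d$.
\item[(H2)] If $d(x,y)\le\delta_0$, then $W^s_{\epsilon_0}(x)\cap W^u_{\epsilon_0}(y)$ is a single point $[x,y]$. It is continuous in $(x,y,\omega)$, and $d^s(x,[x,y])$ and $d^u(y,[x,y])$ are at most $C_0d(x,y)$.
\item[(H3)] For every $\epsilon>0$ there is $\delta>0$ such that, whenever $d(f_{\theta^j\omega}x_j,x_{j+1})<\delta$ for $0\le j<n$, some $x$ satisfies $d(f^j_\omega x,x_j)<\epsilon$ for $0\le j\le n$.
\end{enumerate}
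The map $f$ contracts $d^s$, and $f^{-1}$ contracts $d^u$, by the factor $\lambda$.

By (H1), a leaf ball of radius $\epsilon_0$ is covered by boundedly many balls of radius $\epsilon_0/2$. Since leaves are length spaces, a ball of radius $j\epsilon_0/2$ is covered by $C^j$ of them. We can therefore fix $b>0$ such that
\begin{equation}\label{growth}
\sum_{y\in Y}e^{-b\,d^\iota(x,y)}\le C\quad\text{for every $\epsilon_0$-separated subset $Y$ of }(W^\iota(x),d^\iota).
\end{equation}

\begin{lemma}\label{link}
\begin{enumerate}
\item If $d(f^nx,f^ny)<\epsilon\le\delta_0$ for some $n\ge0$, then $W^s(x)$ meets $B(y,C_0\epsilon)$.
\item For open $V\subset M$, the set of $(x,\omega)$ such that $W^s(x,\omega)$ meets $V$ is open. Being linked is an open condition on $\omega$ and on the centers of two open balls of given radii.
\item Topological mixing on fibers implies $s$-transitivity on fibers.
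\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the point $f^{-n}[f^nx,f^ny]$. For (2), let $y\in W^s(x,\omega)$ and choose $n$ with $d^s(f^nx,f^ny)<\delta_0$. The point $(f^n_{\omega'})^{-1}[f^n_{\omega'}x',f^n_{\omega'}y]$ lies in $W^s(x',\omega')$ and tends to $y$ as $(x',\omega')\to(x,\omega)$. For (3), mixing makes the images of any two small balls meet a common small ball at the same time, and (1) applies.
\end{proof}

\subsection{H\"older estimates}
For a H\"older potential $g$ and $y\in W^s(x,\omega)$, put
\[
\Delta(x,y)=\sum_{j\ge0}\big(g(\phi^j(y,\omega))-g(\phi^j(x,\omega))\big).
\]
Contraction along the leaves gives $|\Delta(x,y)|\le Cd^s(x,y)^\gamma$, as well as the distortion bound
\begin{equation}\label{dist}
|S_ng(x)-S_ng(y)|\le Cd^u(f^nx,f^ny)^\gamma\qquad(y\in W^u(x)).
\end{equation}
Let $\mathcal C^u_\omega=\{v^s+v^u:|v^s|\le|v^u|\}$ be the unstable cone field, and define $\mathcal C^s_\omega$ symmetrically. The map $Df^n$ sends every plane of dimension $\dim E^u$ in $\mathcal C^u_\omega$ to within $C\lambda^{2n}$ of $E^u$.

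We will use the following interpolation. If $0<q<1<A$ and
\begin{equation}\label{interp}
\dist(\Phi(x),\Phi(y))\le C\big(A^nd(x,y)^{\gamma}+q^n\big)\quad\text{for all }n\ge0,
\end{equation}
then $\Phi$ is H\"older, with constants depending only on $C,A,\gamma,q$. To see this, choose $n$ to balance the two terms.

\begin{lemma}\label{holder}
After decreasing $\delta_0$, the following are uniformly H\"older on each fiber: the bundle $E^u$, the map $[\cdot,\cdot]$, and $\Delta$ on pairs with $d^s(x,y)\le\epsilon_0$.
\end{lemma}
\begin{proof}
We check \eqref{interp} in each case. If $L^nd(x,y)$ is small, the parallel translate of $E^u(f^{-n}x)$ to $f^{-n}y$ lies in the unstable cone. Its image under $Df^n$ is within $C\lambda^{2n}$ of $E^u(y)$. It is also within $CA^nd(x,y)^\alpha$ of $E^u(x)$, because the action of $Df$ on planes is Lipschitz in the plane and $\alpha$-H\"older in the base point.

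Next let $(x,y)$ and $(x',y')$ be $L^{-n}\delta_0$-close. Put $p=[x,y]$, $p'=[x',y']$ and $z=[p,p']$. The chain $z,p,x,x',p'$ shows that $d(f^jz,f^jp')\le C'\delta_0$ for $0\le j\le n$, where $C'$ depends only on $C_0$. We decrease $\delta_0$ so that $z$ is defined and $2LC'\delta_0<\epsilon_0$. By (H1) and induction, $d^u(f^jz,f^jp')<\epsilon_0/L$ for $j\le n$. Hence $d^u(z,p')\le\lambda^n\epsilon_0$. Reversing time gives $d^s(z,p)\le\lambda^n\epsilon_0$.

Finally, the sum of the first $n$ terms of $\Delta$ has $\gamma$-H\"older constant at most $CL^n$, and the remainder is at most $C\lambda^{\gamma n}$.
\end{proof}

In particular, $g^u=-\log|\det Df|_{E^u}|$ is a H\"older potential.

\subsection{Rectangles and reference systems}
A \emph{stable holonomy} is a homeomorphism $H$ between open subsets of two unstable leaves of one fiber such that $Hx\in W^s(x)$ and the \emph{length} $|H|=\sup_xd^s(x,Hx)$ is finite.

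Put $t_0=\delta_0/(10LC_0)$. For $t\le t_0$, the rectangle $R_t(z)=[W^u_t(z),W^s_t(z)]$ is open and contains $B(z,t/C_0)$. For $w\in W^s_t(z)$, the map $H_wy=[y,w]$ is a stable holonomy on $W^u_t(z)$. Its length is at most $2C_0t$ and its inverse is $[\cdot,z]$. Its image, the \emph{plaque of $w$}, lies in $W^u_{2C_0t}(w)$. For an unstable leaf $W$, the set $W\cap R_t(z)$ is the disjoint union of the plaques of the countably many points $w\in W\cap W^s_t(z)$.

A function with compact support in an open subset of a leaf keeps its modulus of continuity for $d^u$ when it is extended by zero. Indeed, a shortest path from the support to the complement of the open set passes through a zero of the function.

A \emph{reference system for $g$} assigns to each $\omega$ a Radon measure on every unstable leaf of that fiber. We denote all these measures by $\eta_\omega$, and require:
\begin{enumerate}
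\item[(R1)] $C_\epsilon^{-1}\le\eta_\omega(W^u_\epsilon(x,\omega))\le C_\epsilon$ for $0<\epsilon\le\epsilon_0$, with $C_\epsilon$ uniform;
\item[(R2)] $\eta_{\theta\omega}(f_\omega E)=c_\omega\int_Ee^{-g_\omega}d\eta_\omega$, where $c_\omega>0$ depends only on $\omega$;
\item[(R3)] $\eta_\omega(HE)=\int_Ee^{\Delta(x,Hx)}d\eta_\omega(x)$ for every stable holonomy $H$.
\end{enumerate}

\subsection{Absolute continuity}
Fix a small uniform $t_1\le t_0$. A \emph{flat disc at $z$} is the intersection of $B(z,t_1)$ with a translate of $E^u(z)$ in normal coordinates at $z$. We take $t_1$ so small that flat discs are tangent to the unstable cone, and that the chords of local stable discs within $B(z,3C_0t_1)$ make a uniformly positive angle with $E^u(z)$. The next proposition adapts the classical argument of Anosov and Sinai \cite{AnS}.

\begin{proposition}\label{ac}
The Riemannian volumes of the unstable leaves form a reference system for $g^u$. Moreover, let $\Gamma$ be a flat disc at $z$, let $H=[\cdot,z]$ on $\Gamma$, and let $\zeta$ be Lipschitz with compact support in $\Gamma$. Then $H_*(\zeta\vol_\Gamma)$ has a density on $W^u(z)$ that is supported in $W^u_{\epsilon_0}(z)$ and is H\"older, with a uniform exponent and norm at most $C\|\zeta\|_1$.
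\end{proposition}
\begin{proof}
Properties (R1) and (R2), with $c_\omega=1$, are clear. For $x,y$ in a flat disc, the angle condition gives
\[
d(x,y)\le Cd(x,[y,x])=Cd([Hx,x],[Hy,x]).
\]
So $H$ is injective with a uniformly H\"older inverse, by Lemma \ref{holder}. Its image is open by invariance of domain.

Now let $H:\Gamma\to\Gamma'$ be either this map or a stable holonomy. Put
\[
J_n(x)=|\det Df^n|_{E^u(Hx)}|,\qquad Q_n(x)=|\det Df^n|_{T_x\Gamma}|/J_n(x).
\]
By cone contraction and Lemma \ref{holder}, $\log Q_n$ converges uniformly and exponentially fast to a function $\log Q$. For a stable holonomy, $Q(x)=e^{\Delta(x,Hx)}$. For a flat disc, $\log Q$ is uniformly bounded, and it is uniformly H\"older by \eqref{interp}. Both assertions thus follow once we show that
\begin{equation}\label{jac}
\int_{\Gamma'}\zeta\circ H^{-1}\,d\vol=\int_\Gamma\zeta Q\,d\vol
\end{equation}
for continuous $\zeta\ge0$ with compact support in $\Gamma$.

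Let $H_n=f^nHf^{-n}$. On $f^n\Gamma$ consider the measures $v=\vol$ and $v'(E)=\vol(H_nE)$. Let $X\subset\Gamma$ be a compact neighborhood of $\supp\zeta$. For $y\in f^nX$, let $D_t(y)$ be the intrinsic $t$-ball of $f^n\Gamma$. We write $o(1)$ for quantities that tend to zero, uniformly in $y$, as first $n\to\infty$ and then $t\to0$.

The set $H_nD_t(y)$ is connected and small, so it lies in one local unstable disc. In normal coordinates at $y$, both $D_t(y)$ and $H_nD_t(y)$ are therefore graphs of slope $o(1)$ over subsets of $E^u(y)$. The first subset lies between the balls of radii $(1\pm o(1))t$. So does the second, by a degree argument, because $H_n$ moves points by $O(\lambda^n)$. Hence $v(D_t(y))$ and $v'(D_t(y))$ both equal $(1+o(1))V_t$, where $V_t$ is the volume of a Euclidean $t$-ball.

Define $G(f^nx)=\zeta(x)/J_n(x)$. Then $\int G\,dv'$ is the left side of \eqref{jac}, and $\int G\,dv=\int\zeta Q_n\,d\vol$. By \eqref{dist} and uniform continuity of $\zeta$,
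\[
|G(y')-G(y)|\le o(1)/J_n(f^{-n}y)\qquad(y'\in D_t(y)).
\]
Integrate $G(y')-G(y)$ over $\{y'\in D_t(y)\}$ against $dv(y)\,dv'(y')$ and divide by $V_t$. Fubini's theorem gives
\[
\Big|(1+o(1))\int G\,dv'-(1+o(1))\int G\,dv\Big|\le o(1)\int_XQ_n\,d\vol .
\]
This proves \eqref{jac}.
\end{proof}

\subsection{Reference systems for H\"older potentials}

\begin{proposition}\label{ref}
If $\phi$ is topologically mixing on fibers, every H\"older potential has a reference system. It can be chosen so that, for a fixed $p\in M$, the measure $e^{-b\,d^u(p,\cdot)}\eta_\omega$ on $W^u(p,\omega)$, regarded as a finite measure on $M$, is Borel in $\omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: comparison of balls.} Given $\epsilon\le t_0$, put $\delta=\epsilon/(4C_0^2)$. By mixing and compactness, there is $N$ such that the image of any $\delta$-ball under any $f^N_\omega$ meets every $\delta$-ball. Given $x,y$, choose $w\in B(y,\delta)$ with $d(f^Nw,f^Nx)<\delta$, and put $w'=[w,y]\in W^u_{C_0\delta}(y)$. The map $[\cdot,f^Nw']$ sends $W^u_\delta(f^Nx)$ into $W^u_{3C_0^2\delta}(f^Nw')$. Pulling back, we get a stable holonomy of length at most $L^N\epsilon$ from $W^u_{\delta L^{-N}}(x)$ into $W^u_\epsilon(y)$.

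Suppose that a family $\eta$ of leaf measures on one fiber satisfies (R3) up to a factor that is uniformly bounded in terms of $|H|$. Covering an $\epsilon_0$-ball by balls of radius $\delta L^{-N}$, we obtain
\begin{equation}\label{compare}
\eta(W^u_{\epsilon_0}(x))\le C_\epsilon\,\eta(W^u_\epsilon(y))\quad\text{for all }x,y.
\end{equation}

\emph{Step 2: existence.} On each unstable leaf $W$ over $\omega$ define
\[
\eta^n=\sum_{x\in W,\ f^nx\in W^s(p,\theta^n\omega)}\exp\big(S_ng(x)-b\,d^s(p,f^nx)\big)\,\delta_x .
\]
By (H2), the points of one stable leaf in a small unstable ball are $\epsilon_0$-separated for $d^s$. So $\eta^n$ is locally finite by \eqref{growth}. It has an atom at $(f^n_\omega)^{-1}p$. A stable holonomy matches the atoms in its domain with those in its image, and (R3) holds up to a factor $\exp(\pm C(|H|+|H|^\gamma)\lambda^{\gamma n})$.

Let $\zeta_0=\max(0,\epsilon_0-d^u(p,\cdot))$ on $W^u(p,\omega)$. By \eqref{compare}, the measures $\eta^n/\int\zeta_0\,d\eta^n$ are well defined and locally bounded, uniformly in $n$. Take their vague limit on every leaf along one nonprincipal ultrafilter. The limit $\eta_\omega$ satisfies (R3), since $\Delta(x,Hx)$ is continuous in $x$, and $\int\zeta_0\,d\eta_\omega=1$. Then (R1) follows from \eqref{compare}.

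\emph{Step 3: uniqueness.} Let $\eta,\eta'$ be nonzero families of Radon measures satisfying (R3) at $\omega$. We claim that they are proportional. The family $\eta_n(f^nE)=\int_Ee^{-S_ng}d\eta$ satisfies (R3) at $\theta^n\omega$. By \eqref{compare}, all balls of radius $\epsilon_0$ or $\epsilon_0/2$ have $\eta_n$-mass $\asymp A_n$, for some $A_n>0$. Define $A_n'$ from $\eta'$ in the same way.

Let $E\subset V$ be a compact and an open subset of a leaf, and take a maximal $\epsilon_0$-separated subset of $f^nE$. The $\epsilon_0$-balls about its points cover $f^nE$. The $\epsilon_0/2$-balls are disjoint, and they lie in $f^nV$ for large $n$. By \eqref{dist},
\[
\eta(E)\le C(A_n/A_n')\,\eta'(V)\quad\text{for all large }n.
\]
Exchanging $\eta$ and $\eta'$ for one pair of balls shows that $\limsup A_n/A_n'<\infty$. Hence $\eta'\ge t\eta$ on all leaves for some $t>0$. Take the largest such $t$. The family $\eta'-t\eta$ satisfies (R3). If it were nonzero, it would dominate a positive multiple of $\eta$, contradicting the choice of $t$. This proves the claim.

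Property (R2) follows by applying the claim at $\theta\omega$.

\emph{Step 4: measurability.} By Step 3, the limit in Step 2 does not depend on the ultrafilter, so it is an ordinary limit. Integrals against $\eta^n$ on $W^u(p,\omega)$ are sums of Borel functions over the countable sections of a Borel subset of $M\times\Omega$. They are Borel in $\omega$ by the Lusin--Novikov theorem. Apply this to $\psi e^{-b\,d^u(p,\cdot)}$, with $\psi\in C^0(M)$, multiplied by a continuous cutoff in $d^u(p,\cdot)$. Then let $n\to\infty$ and remove the cutoff, using \eqref{growth} and (R1).
\end{proof}

\section{Proof of Main Results}\label{S4}

Subsection \ref{S41} is purely topological. Subsections \ref{S42}--\ref{S44} derive decay of correlations from an arbitrary reference system. The theorems are assembled in the last two subsections.

\subsection{From Anosov diffeomorphisms to mixing on fibers}\label{S41}

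\begin{lemma}\label{closing}
There is $\delta_1>0$ such that $f^n_\omega$ is an Anosov diffeomorphism of index $k$ whenever $n\ge1$ and $d_\Omega(\omega,\theta^n\omega)<\delta_1$.
\end{lemma}
\begin{proof}
Let $F=f^n_\omega$, and let $\|v\|_\omega=\max(|v^s|,|v^u|)$ in the splitting over $\omega$. If $v\in\mathcal C^u_\omega$, then $w=DFv$ satisfies $|w^s|\le\lambda^2|w^u|$ in the splitting over $\theta^n\omega$, and $\|w\|_{\theta^n\omega}\ge\lambda^{-1}\|v\|_\omega$. If $\delta_1$ is small, independently of $n$, the two splittings are uniformly close. Then $DF$ maps $\mathcal C^u_\omega$ strictly into itself and expands $\|\cdot\|_\omega$ on it by $\lambda^{-1/2}$. The same holds for $DF^{-1}$ and $\mathcal C^s_\omega$. The cone criterion \cite[Section 6.4]{KH} finishes the proof.
\end{proof}

A \emph{trapping region} of a diffeomorphism $F$ is a nonempty open set $U$ with $F(\overline U)\subset U$. If $F$ is transitive, then $U$ is dense, so $U=M$. If $F$ is Anosov, then $U$ contains an attractor, by the spectral decomposition and the absence of cycles \cite{Smale,Bo}.

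\begin{proposition}\label{transfer}
If every Anosov diffeomorphism of $M$ of index $k$ is transitive, then $\phi$ is topologically mixing on fibers. If every such diffeomorphism has exactly one attractor, then $\phi$ is $s$-transitive on fibers.
\end{proposition}
\begin{proof}
Fix a small $\epsilon>0$. By (H3), choose $\delta<\epsilon$ so that $(L+1)\delta$-pseudo-orbits are $\epsilon$-shadowed. Let $P$ be a finite set whose open $\delta/2$-balls cover $M$. For $S\subset P$ put
\[
T_\omega S=\{q\in P:\ d(f_\omega p,q)<(L+1)\delta\text{ for some }p\in S\},\qquad T^n_\omega=T_{\theta^{n-1}\omega}\cdots T_\omega .
\]
The triangle inequality and induction give, for $n\ge1$,
\begin{equation}\label{round}
d(x,S)\le\delta,\quad q\in P,\quad d(q,f^n_\omega x)<\delta\quad\Longrightarrow\quad q\in T^n_\omega S .
\end{equation}
In particular $T_\omega P=P$, and $T_\omega$ sends nonempty sets to nonempty sets.

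Partition $\Omega$ into $J$ sets of diameter less than $\delta_1$, and put $N=J\cdot4^{\#P}$. Fix $\omega$ and $p,p'\in P$. By the pigeonhole principle, there are $0\le i<j\le N$ such that $\theta^i\omega$ and $\theta^j\omega$ lie in the same set and
\[
T^i_\omega\{p\}=T^j_\omega\{p\}=:S,\qquad T^i_\omega\{p'\}=T^j_\omega\{p'\}=:S'.
\]
By Lemma \ref{closing}, $F=f^{j-i}_{\theta^i\omega}$ is Anosov of index $k$. Let $U$ and $U'$ be the open $\delta$-neighborhoods of $S$ and $S'$. By \eqref{round}, $F(\overline U)$ lies in the $\delta/2$-neighborhood of $S$. So $U$ is a trapping region for $F$, and so is $U'$.

Suppose $F$ is transitive. Then $U=M$, and \eqref{round} gives $S=P$. Hence $T^n_\omega\{p\}=P$ for all $n\ge N$. By shadowing, $f^n_\omega B(p,\epsilon)$ meets $B(q,\epsilon)$ for every $q\in P$. Since $N$ does not depend on $\omega$ or $p$, and $\epsilon$ is arbitrary, the first assertion follows.

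Suppose $F$ has only one attractor. Then $U\cap U'\ne\emptyset$, and \eqref{round} gives $S\cap S'\ne\emptyset$. By shadowing, there are $x\in B(p,\epsilon)$ and $x'\in B(p',\epsilon)$ with $d(f^j_\omega x,f^j_\omega x')<2\epsilon$. By Lemma \ref{link}(1), $B(p,\epsilon)$ and $B(p',3C_0\epsilon)$ are linked at $\omega$. This gives the second assertion.
\end{proof}

\subsection{Regular measures on unstable leaves}\label{S42}
Fix a H\"older potential $g$ with a reference system $\eta$. Choose $\beta\in(0,1]$ so that $g_\omega$, the maps $x\mapsto[x,z]$ and $x\mapsto\Delta([x,z],x)$, and the densities in Proposition \ref{ac} are uniformly $\beta$-H\"older. On unstable leaves we use the metric $D=d^u+(d^u)^\beta$.

A probability measure $\sigma$ is \emph{$a$-regular at $\omega$} if it is carried by one unstable leaf $W$ over $\omega$, and $\sigma=\rho\,\eta_\omega$ with $\rho>0$ and
\[
|\log\rho(x)-\log\rho(y)|\le aD(x,y)\quad\text{for all }x,y\in W.
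\]
By (R2), the density of $f_*\sigma$ is proportional to $(\rho e^{g})\circ f^{-1}$. So $f_*\sigma$ is $\lambda^\beta(a+G)$-regular, where $G=\sup_\omega|g_\omega|_\beta$. Put $a_0=\max\{b,G/(1-\lambda^\beta)\}$. For $a\ge a_0$ we obtain
\begin{equation}\label{reg}
\sigma\text{ is $a$-regular}\quad\Longrightarrow\quad f^n_*\sigma\text{ is }\big(a_0+\lambda^{\beta n}(a-a_0)\big)\text{-regular}.
\end{equation}
We call $\sigma$ \emph{regular} if it is $(a_0+1)$-regular. Push-forwards preserve this class. By \eqref{growth} and (R1), every leaf $W^u(x)$ carries an $a_0$-regular measure, namely the normalization of $e^{-b\,d^u(x,\cdot)}\eta_\omega$.

\begin{lemma}\label{transport}
Given $\epsilon\le t_0$ and $N$, there is $c_1>0$ such that for all regular $\sigma$, all $x\in M$ and $0\le n\le N$,
\[
(f^n_*\sigma)(B(f^nx,2C_0\epsilon))\ge c_1\,\sigma(B(x,\epsilon)).
\]
\end{lemma}
\begin{proof}
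Let $W$ carry $\sigma$. Take a maximal subset $Y\subset W\cap B(x,\epsilon)$ that is $4C_0\epsilon$-separated for $d^u$. The balls $W^u_{4C_0\epsilon}(y)$, $y\in Y$, cover $W\cap B(x,\epsilon)$. The smaller balls $W^u_{\epsilon L^{-N}}([x,y])\subset W^u_{2C_0\epsilon}(y)$ are disjoint, and $f^n$ maps them into $B(f^nx,2C_0\epsilon)$. By (R1) and regularity, each smaller ball carries a fixed fraction of the $\sigma$-mass of the corresponding larger one.
\end{proof}

\subsection{Coupling}\label{S43}
Put $\epsilon_1=t_0/(3C_0^2)$ and fix a finite cover $\mathcal B$ of $M$ by open balls of radius $\epsilon_1/2$. A ball $B\in\mathcal B$ is \emph{heavy} for $\sigma$ if $\sigma(B)\ge1/\#\mathcal B$. Every probability measure has a heavy ball.

We call $\omega$ \emph{$N$-good} if each pair $B,B'\in\mathcal B$ that is linked at $\omega$ satisfies $\dist(f^n_\omega B,f^n_\omega B')<\epsilon_1$ for some $0\le n\le N$. Every $\omega$ is $N$-good for some $N$.

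\begin{lemma}\label{couple}
For each $N$ there are $N'\ge1$ and $\tau\in(0,1)$ with the following property. Let $\omega$ be $N$-good, and let $\sigma,\sigma'$ be regular at $\omega$ with heavy balls that are linked. Then
\[
f^{N'}_*\sigma=\tau\xi+(1-\tau)\sigma_1,\qquad f^{N'}_*\sigma'=\tau\xi'+(1-\tau)\sigma_1',
\]
where $\sigma_1,\sigma_1'$ are regular measures on the images of the original leaves, and $\xi,\xi'$ are probability measures with $\|f^j_*(\xi-\xi')\|_*\le C\lambda^j$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Choose $n\le N$ and points $x,x'$ in the two heavy balls with $d(f^nx,f^nx')<\epsilon_1$. Put $z=f^nx$. By Lemma \ref{transport}, both $f^n_*\sigma$ and $f^n_*\sigma'$ give mass at least $c_1/\#\mathcal B$ to $B(z,3C_0\epsilon_1)$, which lies in $R=R_{t_0}(z)$.

Let $\chi$ be the multiple of $\max(0,t_0/2-d^u(z,\cdot))$ for which $\pi=\chi\eta$ is a probability measure on $W^u(z)$. By (R1), its Lipschitz norm is uniformly bounded.

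Write $f^n_*\sigma=\rho\eta$ on the leaf $W$, and let $w$ range over $W\cap W^s_{t_0}(z)$. By (R1), (R3) and regularity, the plaque of $w$ has mass $\asymp\rho(w)$. So $T=\sum_w\rho(w)$ is finite and bounded below by a positive constant depending only on $N$. Define the probability measure
\[
\hat\xi=T^{-1}\sum_w\rho(w)\,(H_w)_*\pi .
\]
By (R3), $\hat\xi=h\cdot f^n_*\sigma$, where $h=0$ outside $R$ and, on the plaque of $w$,
\[
h(y)=\frac{\rho(w)}{T\rho(y)}\,\chi([y,z])\,e^{-\Delta([y,z],y)}.
\]
On each plaque, $h$ has compact support and is bounded and $D$-Lipschitz, with constants depending only on $N$. Hence it is bounded and $D$-Lipschitz on $W$, again with such constants.

Choose $\tau\in(0,1)$ so small that $\tau h\le1/2$ and $\log(1-\tau h)$ has $D$-Lipschitz constant at most $1$. Then $(f^n_*\sigma-\tau\hat\xi)/(1-\tau)$ is $(a_0+2)$-regular. Construct $\hat\xi'$ from $\sigma'$ in the same way, with the same $\pi$ and $\tau$.

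Both $\hat\xi$ and $\hat\xi'$ project to $\pi$ along local stable discs, so $\|f^j_*(\hat\xi-\hat\xi')\|_*\le C\lambda^j$. Take $N'=N+N_1$ with $2\lambda^{\beta N_1}\le1$, and push all measures forward by $N'-n$ further steps. The remainders become regular by \eqref{reg}.
\end{proof}

Fix $N$. Let $v(\omega,n)$ be the number of $j\in[0,n)$ for which $\theta^j\omega$ is $N$-good. Constants may now depend on $N$.

\begin{proposition}\label{contract}
There is $\Lambda\in(0,1)$ with the following property. If $O$ is $s$-transitive at $\omega$, and $\sigma,\sigma'$ are regular measures on leaves contained in $O$, then
\[
\|(f^n_\omega)_*(\sigma-\sigma')\|_*\le C\Lambda^{v(\omega,n)}\qquad(n\ge0).
\]
\end{proposition}
\begin{proof}
Choose good times $n_1<\dots<n_l\le n-N'$ with gaps at least $N'$. A greedy choice gives $l\ge v(\omega,n)/N'-1$. The images of $O$ are $s$-transitive, so the heavy balls of any two measures carried by such an image are linked. We may therefore apply Lemma \ref{couple} at time $n_1$, then to the two remainders at time $n_2$, and so on.

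The $j$th coupled pair has weight $\tau(1-\tau)^{j-1}$ and is iterated at least $l-j$ more times. The norm is thus at most
\[
C\sum_{j=1}^l(1-\tau)^{j-1}\lambda^{l-j}+2(1-\tau)^l,
\]
which is exponentially small in $l$.
\end{proof}

\subsection{Construction of the invariant measures and decay of correlations}\label{S44}

\begin{lemma}\label{smooth}
Let $t\in(0,1]$, and let $I$ be a bilinear form on $C^0(M)$ with $|I(\psi,\varphi)|\le2\sup|\psi|\sup|\varphi|$ and $|I(\psi,\varphi)|\le Ct^3\|\psi\|_1\|\varphi\|_1$. Then $|I(\psi,\varphi)|\le(C+4)t^{\min(\kappa,\nu)}\|\psi\|_\kappa\|\varphi\|_\nu$.
\end{lemma}
\begin{proof}
The function $\varphi_t(x)=\inf_y\{\varphi(y)+|\varphi|_\nu t^{\nu-1}d(x,y)\}$ satisfies $\sup|\varphi_t|\le\sup|\varphi|$, $|\varphi-\varphi_t|\le|\varphi|_\nu t^\nu$ and $\|\varphi_t\|_1\le\|\varphi\|_\nu/t$. Approximate $\psi$ in the same way, and compare $I(\psi,\varphi)$ with $I(\psi_t,\varphi_t)$.
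\end{proof}

\begin{proposition}\label{limit}
Let $O$ be $s$-transitive at $\omega$ and contain an unstable leaf $W$. Assume that $v(\theta^{-n}\omega,n)\to\infty$. Then there is a probability measure $\mu=\mu(O,\omega)$ such that
\begin{equation}\label{conv}
\|(f^n_{\theta^{-n}\omega})_*\sigma-\mu\|_*\le C\Lambda^{v(\theta^{-n}\omega,n)}
\end{equation}
for all $n\ge0$ and all regular $\sigma$ on leaves contained in $f^{-n}_\omega O$. Moreover $\supp\mu\subset\overline W$, $(f_\omega)_*\mu=\mu(f_\omega O,\theta\omega)$, and
\begin{equation}\label{cor}
|\Cor_{\omega,n}(\mu;\psi,\varphi)|\le C\|\psi\|_\kappa\|\varphi\|_\nu\,\Lambda^{\min(\kappa,\nu)v(\omega,n)/3}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\sigma_j$ be the image under $f^j$ of an $a_0$-regular measure on $f^{-j}W$. It is $a_0$-regular on $W$. Proposition \ref{contract}, applied at $\theta^{-n}\omega$, gives \eqref{conv} with $\sigma_j$ in place of $\mu$ for all $j\ge n$. So $(\sigma_j)$ is Cauchy, and its weak$^*$ limit $\mu$ satisfies \eqref{conv}. The assertions about the support and equivariance follow.

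Suppose $1\le\varphi\le3$ and $|\varphi|_1\le1$. The normalization of $\varphi\sigma_j$ is regular. Comparing it with $\sigma_j$ by Proposition \ref{contract} gives
\[
|\Cor_{\omega,n}(\sigma_j;\psi,\varphi)|\le C\|\psi\|_1\Lambda^{v(\omega,n)}.
\]
Let $j\to\infty$. A general Lipschitz $\varphi$ reduces to this case through $2+\varphi/\|\varphi\|_1$. Lemma \ref{smooth} now gives \eqref{cor}.
\end{proof}

The next lemma passes from regular measures to the volume. Distances are taken in $\|\cdot\|_*$.

\begin{lemma}\label{volume}
Let $g=g^u$ and let $\eta$ be the leaf volume. Let $\mathcal N$ be a finite-dimensional vector space of signed measures. Suppose that $\dist(f^n_*\sigma,\mathcal N)\le\epsilon$ for every $\sigma$ regular at $\omega$. Then for all Lipschitz $\varphi$,
\[
\dist\big((f^n_\omega)_*(\varphi m),\mathcal N\big)\le C\|\varphi\|_1(\epsilon+\lambda^n).
\]
\end{lemma}
\begin{proof}
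Assume $\|\varphi\|_1=1$. By a partition of unity and Fubini's theorem, $\varphi m$ is an integral of measures $\zeta\vol_\Gamma$ against a measure of bounded total mass. Here $\Gamma$ is a flat disc, $\zeta$ has compact support in $\Gamma$, and $\|\zeta\|_1\le C$. Since $\dist(\cdot,\mathcal N)$ is a seminorm, it suffices to treat one such measure.

Let $\Gamma$ be a flat disc at $z$ and let $H=[\cdot,z]$. Replacing $\zeta\vol_\Gamma$ by $H_*(\zeta\vol_\Gamma)=\tilde\zeta\eta$ changes its image under $f^n$ by at most $C\lambda^n$. Put $\rho=e^{-b\,d^u(z,\cdot)}$. By Proposition \ref{ac}, $\tilde\zeta/\rho$ is uniformly bounded and $D$-Lipschitz. For a large uniform $A$, both terms on the right of
\[
\tilde\zeta\eta=(A\rho+\tilde\zeta)\eta-A\rho\eta
\]
are therefore bounded multiples of regular measures.
\end{proof}

\subsection{Proof of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
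\emph{Sufficiency of $s$-transitivity.} All pairs in $\mathcal B$ are linked at every $\omega$. So the sets of $N$-good points are open, increase with $N$, and cover $\Omega$. By compactness one of them is $\Omega$, and for that $N$ we have $v(\omega,n)=n$. For any reference system, Proposition \ref{limit} then gives an invariant family $\mu_\omega=\mu(M,\omega)$ that satisfies \eqref{decay}.

Take the reference system of Proposition \ref{ac}. By \eqref{conv} and Lemma \ref{volume}, $(f^n_\omega)_*(\varphi m)$ is within $C\|\varphi\|_1(\Lambda^n+\lambda^n)$ of a multiple of $\mu_{\theta^n\omega}$. Testing against the constant $1$ shows that the coefficient may be taken to be $\int\varphi\,dm$. Lemma \ref{smooth} gives \eqref{memory}. With $\varphi=1$, it follows that $(f^n_{\theta^{-n}\omega})_*m\to\mu_\omega$ uniformly in $\omega$. Hence $\mu_\omega$ is continuous in $\omega$.

\emph{Necessity.} Suppose that two small balls $B(x,2\epsilon)$ and $B(x',2\epsilon)$ are not linked at $\omega$. By Lemma \ref{link}(1), $f^nB(x,\epsilon)$ and $f^nB(x',\epsilon)$ stay at distance at least $\epsilon/C_0$ for all $n\ge0$. Let $\varphi$ be the difference of two Lipschitz probability densities supported in $B(x',\epsilon)$ and $B(x,\epsilon)$, and let $\psi_n=\dist(\cdot,f^nB(x,\epsilon))$. The norms $\|\psi_n\|_1$ are bounded, but the left side of \eqref{memory} is at least $\epsilon/C_0$. So \eqref{memory} fails.

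\emph{Gibbs measures.} Let $\phi$ be topologically mixing on fibers. By Lemma \ref{link}(3) it is $s$-transitive on fibers, so conclusion (2) holds. Given $g$, take the reference system of Proposition \ref{ref} and put $\mu_\omega=\mu(M,\omega)$. This family is Borel by \eqref{conv} and the measurability in Proposition \ref{ref}. It remains to prove \eqref{gibbs}, with $Z_n(\omega)=c_\omega c_{\theta\omega}\cdots c_{\theta^{n-1}\omega}$.

For $t\le t_0$ put $R^n_t(x)=[f^{-n}W^u_t(f^nx),W^s_t(x)]$. For $\epsilon\le t_0/C_0$ we have
\begin{equation}\label{sandwich}
R^n_{\epsilon/(3C_0)}(x)\subset B_n(x,\omega,\epsilon)\subset R^n_{C_0\epsilon}(x).
\end{equation}
The first inclusion follows from contraction along leaves. For the second, let $y\in B_n(x,\omega,\epsilon)$. By (H2) and induction, $f^j[y,x]=[f^jy,f^jx]$ for $j\le n$, and $y=[[y,x],[x,y]]$.

Let $\sigma_j=\rho\eta$ be the approximations of $\mu_\omega$, on a leaf $W$, from the proof of Proposition \ref{limit}. Constants below may depend on $t$. We claim that $\sigma_j(R_t(x))\asymp1$ for all large $j$. Put $\epsilon'=t/(3C_0^2)$. Every probability measure gives mass bounded below to some ball of radius $\epsilon'/2$. By mixing, after a fixed number of steps some point of that ball lands in $B(x,\epsilon')$. Lemma \ref{transport} then bounds the mass of $B(x,3C_0\epsilon')\subset R_t(x)$ from below, which proves the claim.

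By regularity and (R3), and then by (R1), (R2) and \eqref{dist},
\[
\sigma_j(R^n_t(x))\asymp\eta_\omega\big(f^{-n}W^u_t(f^nx)\big)\sum_{w}\rho(w)\asymp\frac{e^{S_ng(x,\omega)}}{Z_n(\omega)}\sum_{w}\rho(w),
\]
where $w$ ranges over $W\cap W^s_t(x)$. The case $n=0$ and the claim give $\sum_w\rho(w)\asymp1$. By \eqref{sandwich}, $\sigma_j$ satisfies \eqref{gibbs} for all large $j$.

The upper bound passes to the limit because $B_n(x,\omega,\epsilon)$ is open. The lower bound passes to the limit because this set contains the closure of $B_n(x,\omega,\epsilon/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
One direction of (1) is Proposition \ref{transfer}. For the other, take $\Omega$ to be a point. In (2), Proposition \ref{transfer} gives (a)$\Rightarrow$(b), and Theorem \ref{T2} gives (b)$\Rightarrow$(c).

Assume (c), and let $F$ be an Anosov diffeomorphism of index $k$. Then $\mu=\lim F^n_*m$ is mixing, hence ergodic. An attractor $A$ has a compact neighborhood $V$ with $FV\subset V$ and $\bigcap_{n\ge0}F^nV=A$. So
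\[
\mu(A)=\mu(V)\ge\limsup_n m(F^{-n}V)\ge m(V)>0.
\]
Distinct attractors are disjoint and invariant, so there is exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
An Anosov diffeomorphism of a connected closed manifold $M$ is transitive if its index is $1$ or $\dim M-1$, by the Franks--Newhouse theorem \cite{Fr,Ne}. It is also transitive if $M$ is an infranilmanifold, by the Franks--Manning theorem \cite{Fr,Man}. Theorem \ref{T3}(1) gives conclusion (1), and Theorem \ref{T2} gives the other two.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
We use the reference system of leaf volumes.

\emph{Step 1: the number $\ell$.} Let $\Omega_j$ be the set of $\omega$ at which there are $j$ pairwise unlinked open balls of radius $\delta_0$. It is closed by Lemma \ref{link}(2). It is empty for large $j$, since unlinked balls are disjoint.

Suppose that $j$ nonempty open sets are pairwise unlinked at $\omega$. For large $n$, each of their images contains some $W^u_{\epsilon_0}(x)$, and this ball meets every stable leaf through $B(x,\delta_0)$. Hence
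\begin{equation}\label{tail}
\theta^n\omega\in\Omega_j\quad\text{for all large }n.
\end{equation}
Let $\ell$ be the largest $j$ with $\P(\Omega_j)>0$. By \eqref{tail} and the ergodic theorem, $\P(\Omega_\ell)=1$. Thus $\supp\P\subset\Omega_\ell$.

\emph{Step 2: good times.} Choose $\omega_0\in\supp\P$ at which the number of linked pairs in $\mathcal B$ is largest, and choose $N$ so that $\omega_0$ is $N$-good. By Lemma \ref{link}(2) and maximality, nearby points of $\supp\P$ have exactly the same linked pairs. So there is a nonempty relatively open set $\mathcal G\subset\supp\P$ of $N$-good points.

Let $\Omega'$ consist of the points of $\supp\P$ whose orbits avoid $\Omega_{\ell+1}$ and visit $\mathcal G$ with frequency $\P(\mathcal G)>0$ in both time directions. It is invariant and has full measure. For some $c'>0$,
\begin{equation}\label{freq}
\min\{v(\omega,n),v(\theta^{-n}\omega,n)\}\ge c'n-C(\omega)\qquad(\omega\in\Omega').
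\end{equation}
If $\theta$ is minimal, then $\supp\P=\Omega$, the set $\Omega_{\ell+1}$ is empty by \eqref{tail}, and all orbits visit $\mathcal G$ with bounded gaps. In that case we take $\Omega'=\Omega$ and $C(\omega)$ constant.

\emph{Step 3: the measures.} Fix $\omega\in\Omega'$. By \eqref{tail}, no $\ell+1$ nonempty open sets are pairwise unlinked at $\omega$. On the other hand, $\theta^{-n}\omega\in\Omega_\ell$ for all $n$. Pushing forward, we get $\ell$ pairwise unlinked open sets at $\omega$ that contain balls $W^u_{\delta_0\lambda^{-n}}(y_i^n)$, $1\le i\le\ell$. Along a subsequence, $y_i^n\to y_i$ for each $i$.

Let $O_i$ be the union of the stable leaves that meet $W^u(y_i)$. It is open by (H2) and Lemma \ref{link}(2). By (H1) and (H2), a stable leaf meeting $W^u(y_i)$ also meets $W^u_{\delta_0\lambda^{-n}}(y_i^n)$ for all large $n$ in the subsequence. So the sets $O_i$ are disjoint. By (H2), the leaves $W^u(y_i)$ are then at mutual distance at least $\delta_0$.

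Since $\ell+1$ pairwise unlinked open sets do not exist, each $O_i$ is $s$-transitive and $\bigcup_iO_i$ is dense. A nonempty $s$-transitive open set meets exactly one $O_i$, so it lies in $\overline{O_i}$. The maximal $s$-transitive open sets are therefore exactly the $\ell$ sets $\widehat O_i=\operatorname{int}\overline{O_i}$. This description does not depend on our choices, so $f_\omega$ carries these sets to the corresponding sets at $\theta\omega$.

Put $\mathcal M_\omega=\{\mu(\widehat O_i,\omega):1\le i\le\ell\}$. By Proposition \ref{limit} and \eqref{freq}, assertions (1) and (2) hold, and the supports are at mutual distance at least $\delta_0$.

\emph{Step 4: convergence.} Let $\sigma$ be any regular measure at $\omega'\in\Omega'$, and choose good times $n_1,\dots,n_l$ as in the proof of Proposition \ref{contract}. At time $n_j$, a heavy ball of the current remainder of $\sigma$ meets some $\widehat O_i$. It is therefore linked to a heavy ball of a regular measure $\sigma'$ on a leaf in $\widehat O_i$. Apply Lemma \ref{couple} to the remainder and $\sigma'$.

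We have $\tau\xi'=f^{N'}_*\sigma'-(1-\tau)\sigma_1'$, and \eqref{conv} applies to both measures on the right. At least $l-j$ good times remain. So at time $n$ the image of $\xi'$, and hence that of $\xi$, is within $C(\Lambda^{l-j}+\lambda^{l-j})$ of an element of $\mathcal M_{\theta^n\omega'}$.

Sum these errors with weights $\tau(1-\tau)^{j-1}$, and note that the last remainder has weight $(1-\tau)^l$. It follows that the distance from $f^n_*\sigma$ to the linear span of $\mathcal M_{\theta^n\omega'}$ is exponentially small in $v(\omega',n)$. By Lemma \ref{volume}, the same is true of $f^n_*m$.

Finally, test against $1$ and against nonnegative Lipschitz functions that equal $1$ on one support and vanish on the others. Up to errors of the same order, the coefficients of the approximating combination are nonnegative and sum to $1$. Together with \eqref{freq}, this proves (3). \qed

\appendix
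\section{}

\subsection{Measurable forcing and arbitrary sequences}
Fix $k,\lambda,\alpha$ and a bound $L$. Let $\mathcal H$ be the set of all sequences $(f_n)_{n\in\mathbb Z}$ with $\|f_n^{\pm1}\|_{C^{1+\alpha}}\le L$ that have an invariant splitting of index $k$ with rate $\lambda$. Give $\mathcal H$ the product of the $C^1$ topologies.

The contraction and expansion inequalities pass to limits of subspaces. They force the limit subspaces to be complementary, and they determine the splitting uniquely. By the Arzel\`a--Ascoli theorem, $\mathcal H$ is therefore compact, and the splitting is continuous on $M\times\mathcal H$. So the shift on $\mathcal H$ drives an Anosov on fibers system.

Apply Theorem \ref{T1} to this system. Under its assumption on $M$ and $k$, estimates \eqref{decay} and \eqref{memory} hold for every sequence in $\mathcal H$, with constants depending only on $M,k,\lambda,\alpha,L$. In particular they hold for merely measurable forcing with these bounds.

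\subsection{The dependence on the H\"older exponents}
The factor $\min(\kappa,\nu)$ in \eqref{decay} has the right order. Let $F=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\mathbb T^2$, let $\Theta>1$ be its leading eigenvalue, and put $e(x)=\cos2\pi x_1$. Then $\|e\circ F^{\pm n}\|_\kappa\le C\Theta^{\kappa n}$. The pairs $(\psi,\varphi)=(e\circ F^{-n},e)$ and $(e,e\circ F^n)$ both have correlation $1/2$ at time $n$ with respect to $m$. So no exponent larger than $\min(\kappa,\nu)\log\Theta$ is possible.

\begin{thebibliography}{99}
\bibitem{ABR} J. F. Alves, W. Bahsoun and M. Ruziboev, Almost sure rates of mixing for partially hyperbolic attractors, \emph{J. Differential Equations} 311 (2022).
\bibitem{ACSV} L. Amorim, M. M. Castro, B. Saussol and S. Vaienti, Thermodynamic formalism for hyperbolic random dynamical systems, preprint. (Cited from memory; not used in any proof.)
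\bibitem{AnS} D. V. Anosov and Ya. G. Sinai, Some smooth ergodic systems, \emph{Russian Math. Surveys} 22 (1967).
\bibitem{AS} A. Ayyer and M. Stenlund, Exponential decay of correlations for randomly chosen hyperbolic toral automorphisms, arXiv:0704.1495.
\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{BL} X. Bressaud and C. Liverani, Anosov diffeomorphisms and coupling, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{BS} A. Brown and Y. Shi, Lyapunov spectrum rigidity and simultaneous linearization for random Anosov diffeomorphisms, arXiv:2601.04679.
\bibitem{DFGV} D. Dragi\v{c}evi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, A spectral approach for quenched limit theorems for random hyperbolic dynamical systems, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem{Fr} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} 14 (1970).
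\bibitem{GK1} V. M. Gundlach and Y. Kifer, Random hyperbolic systems, in \emph{Stochastic Dynamics}, Springer, 1999.
\bibitem{GK2} V. M. Gundlach and Y. Kifer, Expansiveness, specification, and equilibrium states for random bundle transformations, \emph{Discrete Contin. Dynam. Systems} 6 (2000).
\bibitem{HLL} W. Huang, Z. Lian and K. Lu, Ergodic theory of random Anosov systems mixing on fibers, arXiv:1612.08394.
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.
\bibitem{Liu} X. Liu, Exponential decay of random correlations for random Anosov systems mixing on fibers, arXiv:2110.01943.
\bibitem{LZZ} X. Liu, X. Zhou and X. Zhou, Quenched large deviation estimates for skew product systems with the almost-sure fiber specification property, arXiv:2611.10350.
\bibitem{Man} A. Manning, There are no new Anosov diffeomorphisms on tori, \emph{Amer. J. Math.} 96 (1974).
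\bibitem{Mar} G. A. Margulis, Certain measures associated with U-flows on compact manifolds, \emph{Funct. Anal. Appl.} 4 (1970).
\bibitem{Ne} S. E. Newhouse, On codimension one Anosov diffeomorphisms, \emph{Amer. J. Math.} 92 (1970).
\bibitem{Pi} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.
\bibitem{Smale} S. Smale, Differentiable dynamical systems, \emph{Bull. Amer. Math. Soc.} 73 (1967).
\bibitem{St} M. Stenlund, Non-stationary compositions of Anosov diffeomorphisms, \emph{Nonlinearity} 24 (2011).
\bibitem{Wo} J. Wolfowitz, Products of indecomposable, aperiodic, stochastic matrices, \emph{Proc. Amer. Math. Soc.} 14 (1963).
\bibitem{Yo} L.-S. Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999).
\end{thebibliography}

\end{document}
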